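\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Syl}{Syl}

\begin{document}
\baselineskip 13pt

\title[A short proof of the generalized Alperin fusion theorem]{A short proof of the generalized Alperin fusion theorem\\ and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a strongly closed subgroup in a saturated fusion system $\F$. K{\i}zmaz proved that the fusion inside $P$ is generated by the $\F$-automorphisms of $P$ and of the subgroups that are $\F$-essential with respect to $P$. We give a direct proof, less than a page long, which needs only Sylow's theorem and the saturation axioms. We also give short proofs of his criterion for $P$ to be normal in $\F$ and of his theorem on strongly resistant $p$-groups.
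\end{abstract}
\maketitle

\section{Introduction}

The Alperin--Goldschmidt fusion theorem reduces the study of a saturated fusion system to that of a few automorphism groups. A strongly closed subgroup $P$ is preserved by all fusion, so it is natural to ask for a version of the theorem that involves only subgroups of $P$. Such a version is the main result of K{\i}zmaz \cite{Kiz}. The purpose of this paper is to prove it more simply.

All groups are finite, and maps are written on the right. The following notions are taken from \cite{Kiz}.

\medskip
\textbf{Definitions}
\begin{enumerate}
\item[(\textbf a)] Suppose that $D\neq 1$ is strongly closed in a Sylow $p$-subgroup of a group $G$. A subgroup $H<G$ is \textbf{strongly $D$-embedded} if $H$ contains a conjugate of $D$ and, for $g\in G-H$, no $G$-conjugate of a nontrivial subgroup of $D$ lies in $H\cap H^g$.

\item[(\textbf b)] Suppose that $P$ is strongly closed in a saturated fusion system $\F$. A subgroup $Q<P$ is \textbf{$\F$-essential with respect to $P$} if
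\begin{enumerate}
\item[i)] $C_P(R)\leq R$ for every $\F$-conjugate $R$ of $Q$,
\item[ii)] $Q$ is fully $\F$-normalized, and
\item[iii)] some subgroup of $\Out_\F(Q)$ is strongly $\Out_P(Q)$-embedded.
\end{enumerate}
\end{enumerate}

Throughout the paper, $\F$ is a saturated fusion system on a $p$-group $S$, and $P\leq S$ is strongly $\F$-closed.

\begin{theorem}[K{\i}zmaz]\label{A}
For every $\F$-isomorphism $\psi:Q\to R$ between subgroups of $P$, there are subgroups $Q=Q_0,Q_1,\ldots,Q_n=R$ and $S_1,\ldots,S_n$ of $P$, and maps $\psi_i\in\Aut_\F(S_i)$, such that
\begin{enumerate}
\item[(a)] each $S_i$ is either $P$ or $\F$-essential with respect to $P$,
\item[(b)] $Q_{i-1},Q_i\leq S_i$ and $Q_{i-1}\psi_i=Q_i$ for each $i$,
\item[(c)] $\psi=(\psi_1|_{Q_0})(\psi_2|_{Q_1})\cdots(\psi_n|_{Q_{n-1}})$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{Kiz}. It passes to the full subcategory of $\F$ on the subgroups of $P$, which need not be saturated. It introduces reproductive subgroups and quasisaturated and semisaturated systems, proves a fusion theorem for a second kind of essential subgroup, and then compares the two kinds. This takes thirteen intermediate results.

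We stay in $\F$. In a largest counterexample $Q$, we let $H$ be the group of those $\F$-automorphisms of $Q$ that do have a factorization. Since $P\unlhd S$, this group contains the whole Sylow subgroup $\Aut_S(Q)$, and not just $\Aut_P(Q)$. One application of Sylow's theorem \emph{inside $H$} then gives a criterion for an isomorphism to have a factorization. That criterion shows in turn that $H$ is proper, that i) holds, and that $H/\Inn(Q)$ is the subgroup required in iii). We need no auxiliary fusion system, and no characterization of strong embedding by generators. The classical theorem is not used either: it is the case $P=S$ of the proof.

Downward induction is the usual framework for such theorems; see \cite[Theorem I.3.5]{AKO} and \cite{Mol}. Benson, Grodal and Henke \cite[Section 2]{BGH} use a related idea, obtaining a strongly $p$-embedded subgroup from an automorphism group in a subsystem. A version of Alperin's theorem for partial normal subgroups of localities is given in \cite[Lemma 6.2]{Hen}.

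The two principal applications in \cite{Kiz} can also be proved without semisaturated systems.

\begin{theorem}[K{\i}zmaz]\label{B}
The subgroup $P$ is normal in $\F$ exactly when no subgroup is $\F$-essential with respect to $P$.
\end{theorem}

Call $P$ \textbf{generalized extraspecial} if $\Phi(P)=P'$ has order $p$. For $r\geq 4$ and $\epsilon$ prime to $p$, we have the following groups of order $p^r$ and rank $2$ from \cite[Theorem A.1]{Drv}:
\begin{align*}
C(p,r)&=\langle a,b,c\mid a^p=b^p=c^{p^{r-2}}=[a,c]=[b,c]=1,\ [a,b]=c^{p^{r-3}}\rangle,\\
G(p,r,\epsilon)&=\langle a,b,c\mid a^p=b^p=c^{p^{r-2}}=[b,c]=1,\ [a,b^{-1}]=c^{\epsilon p^{r-3}},\ [a,c]=b\rangle.
\end{align*}
(The exponent $\epsilon p^{r-3}$ is misprinted in \cite{Kiz}.)

\begin{theorem}[K{\i}zmaz]\label{C}
Each of the following conditions implies that $P\unlhd\F$.
\begin{enumerate}
\item[(a)] $P$ is generalized extraspecial, and is not a product $E\times A$ in which $A$ is elementary abelian and $E$ is either $D_8$ or nonabelian of order $p^3$ and exponent $p$.
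\item[(b)] $P$ is metacyclic and $p$ is odd.
\item[(c)] $P$ is a metacyclic $2$-group other than a dihedral, semidihedral or generalized quaternion group.
\item[(d)] $P\cong C(p,r)$ with $p\geq 3$, or $P\cong G(p,r,\epsilon)$ with $p\geq 5$, where $r\geq 4$.
\end{enumerate}
In case (c) we also have $\F=SC_\F(P)$, provided that $P$ is not homocyclic abelian.
\end{theorem}

In the language of \cite{Kiz}, these groups are \textbf{strongly resistant}. The case $P=S$ goes back to \cite{Stan}, \cite{CG} and \cite{Drv}. Our proof avoids the counting of cyclic subgroups used in \cite{Kiz}. It also handles metacyclic groups for all primes at once, without induction or quotient systems.

\textbf{The organization of the paper:} Section 2 lists the standard facts that we use. Theorems \ref{A} and \ref{B} are proved in Section 3, and Theorem \ref{C} in Section 4. The proof of Theorem \ref{A} consists of Subsections 2.1 and 3.1 alone.

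\section{Preliminaries}

\subsection{Some basics on fusion systems}

For $R\leq S$ and $x\in N_S(R)$, let $c_x$ be the automorphism of $R$ induced by $x$. Given an $\F$-isomorphism $\phi:R\to Q$, put $c_x^\phi=\phi^{-1}c_x\phi\in\Aut_\F(Q)$ and
$$N_\phi=\{x\in N_S(R)\mid c_x^\phi\in\Aut_S(Q)\}.$$
This is a subgroup containing $RC_S(R)$. A subgroup $Q$ is \textbf{fully normalized} if $|N_S(Q)|$ is maximal in the $\F$-conjugacy class of $Q$. For such $Q$, saturation gives the following (see \cite[Section I.2]{AKO}).
\begin{enumerate}
\item[(S1)] $\Aut_S(Q)\in\Syl_p(\Aut_\F(Q))$.
\item[(S2)] Every $\F$-isomorphism $\phi:R\to Q$ extends to an $\F$-morphism $N_\phi\to S$.
\end{enumerate}

That $P$ is \textbf{strongly $\F$-closed} means that $\F$-morphisms send elements of $P$ into $P$. In particular $P\unlhd S$. Likewise, for groups $D\leq T\leq G$, we call $D$ \textbf{strongly closed} in $T$ with respect to $G$ if $D^g\cap T\leq D$ for all $g\in G$. The next lemma is (S2) restricted to $P$; its last assertion is also noted in \cite[Lemma 3.15]{Kiz}.

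\begin{lemma}\label{ext}
Let $Q\leq P$ be fully normalized. Every $\F$-isomorphism $\phi:R\to Q$ extends to an $\F$-morphism $\overline\phi:P\cap N_\phi\to N_P(Q)$, and $c_x^\phi=c_{x\overline\phi}$ for $x\in P\cap N_\phi$. Hence $\Aut_P(Q)$ is strongly closed in $\Aut_S(Q)$ with respect to $\Aut_\F(Q)$, and the same holds modulo $\Inn(Q)$.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
Restrict the map in (S2) to $P\cap N_\phi$, which contains $R$. The image lies in $P$ by strong closure. The identity $(u^x)\phi=(u\phi)^{x\overline\phi}$ for $u\in R$ shows that $x\overline\phi$ normalizes $Q$ and induces $c_x^\phi$. For the last assertion take $R=Q$, and note that $\Inn(Q)\leq\Aut_P(Q)$.
\end{proof}

\subsection{Coprime actions and other facts}

The following results are needed only for Theorems \ref{B} and \ref{C}.
\begin{enumerate}
\item[(F1)] Let $Q$ be a $p$-group, let $G\leq\Aut(Q)$, and let $X_0\leq\cdots\leq X_m=Q$ be $G$-invariant normal subgroups with $X_0\leq\Phi(Q)$. The elements of $G$ that centralize every $X_i/X_{i-1}$ form a normal $p$-subgroup of $G$ \cite[Theorems 5.1.4 and 5.3.2]{Gor}.
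\item[(F2)] (Aschbacher) If $P$ has a central series whose terms are strongly $\F$-closed, then $P\unlhd\F$ \cite[Proposition 4.62]{Crv}.
\item[(F3)] A nonabelian $2$-group whose derived subgroup has index $4$ is dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.5]{Gor}.
\item[(F4)] A metacyclic $2$-group with a nontrivial automorphism of odd order is $Q_8$ or homocyclic abelian \cite[Proposition 3.2]{CG}.
\end{enumerate}

\section{Main Results}

From now on, \textbf{essential} means $\F$-essential with respect to $P$.

\subsection{Proof of Theorem \ref{A}}

Call an $\F$-isomorphism between subgroups of $P$ \textbf{decomposable} if it satisfies the conclusion of Theorem \ref{A}. Composites, inverses and restrictions of decomposable isomorphisms are decomposable.

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Suppose that some $\F$-isomorphism $\psi$ between subgroups of $P$ is not decomposable, and choose $\psi$ with domain of largest order. Let $Q$ be a fully normalized $\F$-conjugate of this domain. Then all $\F$-conjugates $R$ of $Q$ are proper subgroups of $P$, and so satisfy $N_P(R)>R$.

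Let $H$ be the subgroup of decomposable elements of $G=\Aut_\F(Q)$. As $P\unlhd S$, each element of $\Aut_S(Q)$ is the restriction of an $\F$-automorphism of $P$. Thus $\Aut_S(Q)\leq H$, and $\Aut_S(Q)\in\Syl_p(H)$ by (S1). We claim:
\begin{enumerate}
\item[$(*)$] \textit{An $\F$-isomorphism $\phi:R\to Q$ is decomposable if $c_x^\phi\in H$ for some $x\in N_P(R)-R$.}
\end{enumerate}
Indeed, $c_x^\phi$ is a $p$-element of $H$, so Sylow's theorem gives $h\in H$ with $c_x^{\phi h}\in\Aut_S(Q)$. By Lemma \ref{ext}, $\phi h$ extends to an $\F$-isomorphism from $R\langle x\rangle$ onto a subgroup of $P$. This extension is decomposable by the choice of $\psi$. Hence so are $\phi h$ and $\phi=(\phi h)h^{-1}$.

We apply $(*)$ three times.

\textit{First, $H<G$.} Otherwise $(*)$ shows that every $\F$-isomorphism onto $Q$ is decomposable. Then so is $\psi=(\psi\phi)\phi^{-1}$, where $\phi$ is any $\F$-isomorphism from the image of $\psi$ onto $Q$.

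\textit{Second, $C_P(R)\leq R$ for every $\F$-conjugate $R$ of $Q$.} Otherwise take $x\in C_P(R)-R$. Since $c_x=1$, every $\F$-isomorphism $\phi:R\to Q$ is decomposable by $(*)$. Then $g=\phi^{-1}(\phi g)\in H$ for all $g\in G$, contrary to $H<G$.

\textit{Third, $H/\Inn(Q)$ is strongly $\Out_P(Q)$-embedded in $\Out_\F(Q)$.} It is a proper subgroup containing $\Out_P(Q)\cong N_P(Q)/Q$, which is nontrivial and is strongly closed in $\Out_S(Q)$ by Lemma \ref{ext}. Suppose that $g\in G$ and that $(H\cap H^g)/\Inn(Q)$ contains a conjugate of a nontrivial subgroup of $\Out_P(Q)$. Then $c_x^y\in H\cap H^g$ for some $x\in N_P(Q)-Q$ and $y\in G$. So both $c_x^y$ and $c_x^{yg^{-1}}$ lie in $H$. By $(*)$, both $y$ and $yg^{-1}$ lie in $H$, and therefore $g\in H$.

Thus $Q$ is essential. But then every element of $G$ is decomposable by definition, which contradicts $H<G$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

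The applications rest on one property of essential subgroups (compare \cite[Proposition 3.21]{Kiz}).

\begin{lemma}\label{rad}
Let $Q$ be essential, $G=\Aut_\F(Q)$ and $x\in N_P(Q)-Q$. Then $c_x\notin O_p(G)$. In particular, $x$ does not centralize all factors of any $G$-invariant series $X_0\leq\cdots\leq X_m=Q$ with $X_0\leq\Phi(Q)$.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
As $O_p(G)\leq\Aut_S(Q)$, Lemma \ref{ext} shows that $\Aut_P(Q)\cap O_p(G)$ is normal in $G$. Its image in $\Out_\F(Q)$ therefore lies in every conjugate of a strongly $\Out_P(Q)$-embedded subgroup, and so is trivial. Hence $c_x\in O_p(G)$ would give $x\in QC_P(Q)=Q$. The last assertion follows from (F1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Suppose that $P\unlhd\F$ and $Q<P$. Each element of $\Aut_\F(Q)$ extends to an automorphism of $P$, and hence normalizes $\Aut_P(Q)$. So $Q$ is not essential, by Lemma \ref{rad}.

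Conversely, suppose that there is no essential subgroup. By Theorem \ref{A}, every characteristic subgroup of $P$ is strongly $\F$-closed. As in \cite{Kiz}, we finish by applying (F2) to the upper central series of $P$.
\end{proof}

\subsection{An example}

One might hope to obtain Theorem \ref{A} by intersecting the subgroups in a classical Alperin--Goldschmidt factorization with $P$. These intersections need not be essential.

\begin{example}
Let $\F$ be the fusion system of $S_4\wr C_2$ on $S=D_8\wr C_2$, and let $P=D_8\times D_8$. The subgroup $E=V_4\wr C_2$ is essential in the classical sense, with $\Out_\F(E)\cong S_3$. For $Q=E\cap P=V_4\times V_4$ we have $\Out_\F(Q)\cong S_3\wr C_2$, and $D=\Out_P(Q)$ is a Sylow $2$-subgroup of the base group. A strongly $D$-embedded subgroup would, after conjugation, contain the centralizers of the three involutions of $D$. These generate $S_3\wr C_2$, so $Q$ is not $\F$-essential with respect to $P$.
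\end{example}

\section{Applications}

In this section, whenever $Q$ is essential, we write $G=\Aut_\F(Q)$. Note that $Z(P)\leq C_P(Q)\leq Q$. We use the fact that two distinct subgroups of order $p$ in $GL(2,p)$ generate $SL(2,p)$.

\subsection{Generalized extraspecial $p$-groups}

The passage to $C_P(R)$ and the use of the central involution of $SL(2,p)$ in the next proof come from \cite{Kiz}.

\begin{proposition}\label{extra}
If $P$ is generalized extraspecial and has an essential subgroup, then $P=E\times A$ with $E$ and $A$ as in Theorem \ref{C}(a).
\end{proposition}

\begin{proof}[\textbf{Proof.}]
Let $Q$ be essential and $Z=P'$. Then $P$ centralizes $Z$ and $Q/Z$, so Lemma \ref{rad} gives $g\in G$ with $R=Zg\neq Z$. Put $M=C_P(R)$. Since $Z\unlhd S$, Lemma \ref{ext} extends $g^{-1}|_R$ to an injective homomorphism $\theta:M\to P$. If $\Phi(M)\neq 1$, then $\Phi(M)=Z$ and $Z\theta=\Phi(M\theta)\leq Z=R\theta$, which is impossible. So $M$ is elementary abelian. As $R\leq Z(Q)$, we get $Q\leq M\leq C_P(Q)\leq Q$. Thus $Q=C_P(R)$, and $|P:Q|=p$ because $|P'|=p$. The same argument gives $Q=C_P(Zg^{-1})$.

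Take $x\in P-Q$. The homomorphism $u\mapsto[u,x]$ from $Q$ to $Z$ is nontrivial on $R$. Write its kernel as $Z\times A$, and put $W=R\times Z$. Then $Q=W\times A$ and $P=E\times A$, where $E=W\langle x\rangle$ is nonabelian of order $p^3$. If $p=2$, then $E$ contains the four-group $W$, so $E\cong D_8$.

Let $p$ be odd, and put $s=c_x$ and $t=s^g$. Each centralizes a hyperplane of $Q$. We have $[Q,s]=C_W(s)=Z$, and also $[Q,t]=C_W(t)=R$ because $x$ does not centralize $Zg^{-1}$. Hence $Q=W\times C_Q(\langle s,t\rangle)$, and $\langle s,t\rangle$ acts faithfully on $W$ as $SL(2,p)$. Its central involution $i$ inverts $Z$ and commutes with $c_x$. By Lemma \ref{ext}, $i$ extends to an automorphism of $P$ that sends $x$ into $xC_P(Q)=xQ$.

The $p$-th power map of $P$ is a homomorphism into $Z$ which is trivial on $Q$. So $i$ both fixes and inverts $x^p$. Hence $x^p=1$, and $P$ has exponent $p$.
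\end{proof}

\subsection{Metacyclic $p$-groups}

\begin{proposition}\label{meta}
If $P$ is metacyclic and has an essential subgroup, then $p=2$ and $P$ is dihedral, semidihedral or generalized quaternion.
\end{proposition}

\begin{proof}[\textbf{Proof.}]
Choose $Y\unlhd P$ with $Y$ and $P/Y$ cyclic. Let $Q$ be essential, and let $Q<N\leq P$ with $|N:Q|=p$. Since $Q$ is generated by two elements, Lemma \ref{rad} shows that $Q/\Phi(Q)$ is an irreducible $G$-module of order $p^2$ and that $N/\Phi(Q)$ is nonabelian of order $p^3$.

Write $Y\cap N=\langle y\rangle$. Its image in $N/\Phi(Q)$ is normal with cyclic quotient. It is therefore noncentral, and so has order $p^2$. Thus $y\notin Q$ and $u=y^p\in Q-\Phi(Q)$. By irreducibility there is $g\in G$ such that $Q=\langle u,v\rangle$ with $v=ug$. Then $N=\langle y,v\rangle$.

Let $v$ act on $Y$ as the $k$-th power map. Then $k\equiv 1\pmod p$, and $k\not\equiv1\pmod{p^2}$ because $N/\Phi(Q)$ is nonabelian. So $[u,v]=u^{k-1}$ generates $\langle u^p\rangle$. Hence $u^p\in Q'$, and applying $g$ gives $v^p\in Q'\leq Y$.

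The $p$-th powers in $P/Y$ centralize the subgroup of order $p^2$ of $Y$, and $v$ does not. So $vY$ generates $P/Y$. It follows that $|P:Y|=p$ and that $P'=[Y,v]$ has index $p^2$ in $P$. For $p=2$ we are done by (F3).

For odd $p$ we have $k^p\not\equiv 1\pmod{p^3}$. Since $v^p$ centralizes $Y$, this forces $|Y|=p^2$. Then $P$ is extraspecial of order $p^3$ and exponent $p^2$, contrary to Proposition \ref{extra}.
\end{proof}

\subsection{Two families of $p$-groups of rank $2$}

As in \cite{Drv} and \cite{Kiz}, the main step is to extend a diagonal element of $SL(2,p)$ to $P$.

\begin{proposition}\label{rank}
If $P$ is as in Theorem \ref{C}(d), then $P$ has no essential subgroup.
\end{proposition}

\begin{proof}[\textbf{Proof.}]
Suppose that $Q$ is an essential subgroup of largest order. If $P=C(p,r)$, then $c\in Q$, so $P'\leq\langle c^p\rangle\leq\Phi(Q)$. This contradicts Lemma \ref{rad}.

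Let $P=G(p,r,\epsilon)$ and $z=c^{p^{r-3}}$. The relations show that $\langle c^p\rangle$ is central, that $P'=\langle b,z\rangle\cong C_p\times C_p$, and that $[P',P]=\langle z\rangle$. Since $P$ has class $3<p$ and $P'$ has exponent $p$, the $p$-th power map is a homomorphism onto $\langle c^p\rangle$. Its kernel is $W=\langle a,b\rangle$, of order $p^3$.

We first show that every $\gamma\in\Aut(P)$ acts on $W/P'$ as $\pm1$. Write $a\gamma\in a^\lambda P'$ and $c\gamma\in c^\mu W$. Taking $p$-th powers gives $z\gamma=z^\mu$. On the other hand, commutators of weight three are trilinear on $P/P'$, and $[a,c,a]$ generates $\langle z\rangle$. So $z\gamma=z^{\lambda^2\mu}$, and $\lambda^2\equiv1\pmod p$ as claimed.

The subgroup $X=Q\cap W$ is characteristic in $Q$ and contains $z$, and $N_P(Q)$ centralizes $Q/X$. We choose a characteristic series of $Q$, with a distinguished factor $V\cong C_p\times C_p$, as follows.
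\begin{enumerate}
\item[$\bullet$] If $X=W$, take $1<\langle z\rangle<W\leq Q$ and $V=W/\langle z\rangle$. Here $\langle z\rangle=W'$.
\item[$\bullet$] If $X<W$, then $N_P(Q)$ centralizes the factors of $1<\langle z\rangle\leq X\leq Q$. By Lemma \ref{rad}, $\langle z\rangle$ is not characteristic in $Q$. The $p$-th powers in $Q$ form a characteristic subgroup lying in $\langle c^p\rangle$, so they are trivial. Hence $Q=X$ has order $p^2$. Also $Q\neq P'$, since $c$ centralizes $P'$. Take $1<Q$ and $V=Q$.
\end{enumerate}
In both cases $X/(X\cap P')\cong W/P'$ is a quotient of $V$.

Let $L\unlhd G$ be the centralizer of the factors other than $V$. It contains $D=\Aut_P(Q)$, and $C_L(V)\leq O_p(G)$ by (F1). By Lemma \ref{rad}, $D$ acts nontrivially and $G$ acts irreducibly on $V$. So the image of $L$ in $GL(V)$ contains $SL(V)$. Choose $h\in L$ whose image normalizes that of $D$ and has both eigenvalues of order $p-1$. Then $D^h\leq DC_L(V)\leq\Aut_S(Q)$, so $h$ extends to an $\F$-automorphism of $N_P(Q)$ by Lemma \ref{ext}.

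No essential subgroup is as large as $N_P(Q)$. By Theorem \ref{A}, therefore, $h$ extends to an automorphism of $P$. This automorphism acts on $W/P'$ with order $p-1>2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

By Propositions \ref{extra}, \ref{meta} and \ref{rank}, there is no essential subgroup in any of the cases (a)--(d). Theorem \ref{B} gives $P\unlhd\F$. In case (c), if $P$ is not homocyclic abelian, then $\Aut_\F(P)=\Aut_S(P)$ by (F4) and (S1). Every morphism of $\F$ then extends to one that acts on $P$ as an element of $S$, which means that $\F=SC_\F(P)$. \qed

\end{document}
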